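# Upper bounds on box diagrams and the peak of $Z_{cs}(3985)$ in $e^+e^-\to D_s^-D^{*0}K^+$ and $D_s^{*-}D^0K^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $Z_{cs}(3985)$ peak seen by BESIII has been attributed to a box singularity, on the basis of line shapes with arbitrary normalization. We determine how large these boxes can be. We first prove that each time ordering of a nonrelativistic box is bounded by the peak value of its resonance propagator times an explicit factor. The inequality holds for every resonance mass and width, is sharp for scalar vertices, and extends to vertices with spin. We then normalize the four $\pi^0$-exchange boxes of this reaction to their own tree diagrams, so that the unknown couplings cancel. At leading nonrelativistic order, for $\sqrt s=4.681$ GeV and $\Gamma(D_s^*\to D_s\pi^0)\le10$ eV, each box yields less than $1.4\times10^{-3}$ of its tree yield at recoil masses below 4.00 GeV. The $D_{s2}^*(2573)$ box, which was proposed as the origin of the peak, gives fewer than 0.05 events there, whereas the reported signal has 85. Interference cannot close the gap, and these boxes are excluded as the origin of $Z_{cs}(3985)$.

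## I. INTRODUCTION

A hadronic loop becomes singular when its internal particles can propagate as a classical process [1,2]. Such singularities can imitate resonances [3]. Their positions follow from the masses alone, but their visibility depends on the couplings. A kinematic explanation of a peak must therefore account for its size as well as its position.

BESIII found an enhancement near threshold in the $K^+$ recoil mass in $e^+e^-\to K^+(D_s^-D^{*0}+D_s^{*-}D^0)$ [4]. This structure, $Z_{cs}(3985)$, has a significance of $5.3\sigma$ and contains $85.2^{+17.6}_{-15.6}$ events at $\sqrt s=4.681$ GeV. Yang *et al.* identified a nearby $D_{s2}^*\bar D_s^*D$ triangle singularity [5]. A recent fit to experimental and lattice data includes such triangles and still requires a pole [6]. Zheng, Li, Liu and Wu proposed a different mechanism without a pole, in which box diagrams generate the peak [7]. They set the couplings to one and chose the relative weights of the diagrams from the data, so the strength of this mechanism remained open.

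The conditions for box singularities in three-body decays were derived in Ref. [8]. For triangles, the size of the loop relative to the tree has been studied through Schmid's theorem [9], and Ref. [10] argued that a pronounced threshold peak in an elastic channel requires nonperturbative rescattering. The scalar integral needed below goes back to Dalitz and Lewis [11]. To our knowledge, the inequalities that we derive from it are new, as is the limit on the absolute yield of the boxes of Ref. [7].

Section II gives the amplitudes and proves the inequalities. Section III converts them into event numbers, and Sec. IV contains a summary.

## II. THEORETICAL FRAMEWORK

### A. Box Diagrams and Effective Couplings

We keep the diagram labels of Ref. [7]. Diagrams (a), (b), (d) and (e) share one structure. The vector source $\psi$ produces a resonance $R$ and a spectator $X$. The decay of $R$ emits the kaon and leaves a vector meson $A$ and a pseudoscalar $B$, one of which is $X$. The loop closes through $A\to A'\pi^0$ and $\pi^0B\to B^*$. Without this pion exchange one has the *parent tree* $\psi\to KAB$.

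**Table I.** Particles in the loops. Masses and widths [12] are in MeV, as is $\sqrt\gamma$, defined in Eq. (2).

| | $R$ | $M_R,\ \Gamma_R$ | $X$ | $A\to A'$ | $B\to B^*$ | $\sqrt\gamma$ |
|---|---|---|---|---|---|---|
| (a) | $D_{s2}^*(2573)$ | 2569.1, 16.9 | $A$ | $D_s^*\to D_s$ | $D^0\to D^{*0}$ | 139.8 |
| (b) | $\bar D_1^*(2760)$ | 2781, 177 | $B$ | $D_s^*\to D_s$ | $D^0\to D^{*0}$ | 444.5 |
| (d) | $\bar D_1^*(2600)$ | 2627, 141 | $A$ | $D^{*0}\to D^0$ | $D_s\to D_s^*$ | 400.1 |
| (e) | $D_{s1}^*(2700)$ | 2714, 122 | $B$ | $D^{*0}\to D^0$ | $D_s\to D_s^*$ | 373.1 |

The masses of $D^0$, $D^{*0}$, $D_s$, $D_s^*$, $\pi^0$ and $K^+$ are 1864.84, 2006.85, 1968.35, 2112.2, 134.98 and 493.68 MeV.

We work at leading order in the Galilean-invariant theory of charmed mesons and pions [13], with a relativistic kaon. Rest energies take their physical values, while the kinetic masses are $m_A=m_{A'}+m_\pi$ and $m_{B^*}=m_B+m_\pi$. We define

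$$M=m_A+m_B,\quad \mu=\frac{m_Am_B}{M},\quad \alpha=\frac{m_{A'}}{m_A},\quad \beta=\frac{m_B}{m_{B^*}},\quad \delta=1-\alpha\beta=0.1273 .$$

For (a,b) one has $\mu=988.5$ MeV and $(\alpha,\beta)=(0.9358,0.9325)$. For (d,e), $\mu=992.0$ MeV and $\alpha,\beta$ are interchanged.

The pion vertices are $g_A\,\boldsymbol\epsilon\cdot\mathbf k_A$ and $g_B\,\boldsymbol\epsilon\cdot\mathbf k_B$, where $\mathbf k_{A,B}$ are relative momenta. The couplings follow from the $\pi^0$ partial widths of $A$ and $B^*$,

$$\Gamma_A=\frac{g_A^2\alpha m_\pi w_A^3}{3\pi},\qquad \Gamma_B=\frac{g_B^2\beta m_\pi w^3}{3\pi}. \tag{1}$$

The decay momenta $w_A$ and $w$ equal 47.34 MeV for $D_s^*$ and 42.07 MeV for $D^{*0}$. Isospin symmetry gives $\Gamma(D^{*0}\to D^0\pi^0)=36$ keV [14].

The isospin-violating width $\Gamma_\pi\equiv\Gamma(D_s^*\to D_s\pi^0)$ is fixed by its branching fraction of 5.8% [12]. The lattice result $\Gamma(D_s^*\to D_s\gamma)=54.9(5.4)$ eV [15] gives $\Gamma_\pi\simeq3.4$ eV. The total width $122^{+70}_{-52}\pm12$ eV inferred by BESIII [16] gives about 7 eV. We use $\Gamma_\pi=10$ eV. All yields below are proportional to this number.

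### B. Amplitudes of $\psi\to D_s^-D^{*0}K^+$ and $D_s^{*-}D^0K^+$

Let $m$ be the recoil mass and $\mathbf K$ the kaon momentum in the $\psi$ frame. In the rest frame of the charmed pair, let $\mathbf q$ be the momentum of $B$ and $\mathbf p$ that of $B^*$. The on-shell $AB$ momentum at mass $m$ is $k$. Then

$$\mathbf k_A=\alpha\mathbf q-\mathbf p,\qquad \mathbf k_B=\mathbf q-\mathbf b,\qquad \mathbf b=\beta\mathbf p .$$

Up to a sign, the $RX$ relative momentum is $\mathbf y=\mathbf q-\mathbf a$. Here $\mathbf a=-m_A\mathbf K/M$ for $X=A$, and $\mathbf a=m_B\mathbf K/M$ for $X=B$.

The parent tree is $VT$, with

$$T=\frac1{y^2-\kappa^2},\qquad \kappa^2=2\mu_R(\sqrt s-E_{RX})+i\gamma,\qquad \gamma=\mu_R\Gamma_R , \tag{2}$$

where $E_{RX}$ and $\mu_R$ are the $RX$ threshold and reduced mass. The $3\times3$ matrix $V$ connects the polarizations of $\psi$ and $A$. We drop factors common to the tree and the box. They include the production and decay couplings of $R$, and a factor $K^\ell$ with $\ell=2$ for (a) and $\ell=1$ otherwise.

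In (a) the production is in an $S$ wave, and $V$ is independent of $\mathbf q$. The other vertices of Ref. [7] reduce to

$$V=\begin{cases}\hat{\mathbf K}\otimes\mathbf y-(\hat{\mathbf K}\cdot\mathbf y)\,\mathbb 1 & \text{(b), (e)},\\ \hat{\mathbf K}\otimes\mathbf y-\mathbf y\otimes\hat{\mathbf K}+(\hat{\mathbf K}\cdot\mathbf y)\,\mathbb 1 & \text{(d)}.\end{cases} \tag{3}$$

Every time ordering of a box has three energy denominators and takes the form

$$\mathcal B[N]=\int\frac{d^3q}{(2\pi)^3}\frac{N(\mathbf q)\,T(\mathbf q)}{[(\mathbf q-\mathbf b_1)^2-k_1^2-i0]\,[(\mathbf q-\mathbf b)^2-w^2-i0]} . \tag{4}$$

In the first ordering the intermediate states are $RX$, $KAB$ and $KA'\pi B$, so $(\mathbf b_1,k_1)=(0,k)$.

When $X=A$, the pion can also be emitted before the kaon (compare Ref. [8]). The middle state is then $RA'\pi$. This second ordering, denoted $\mathcal B'$, has

$$\mathbf b_1=\mathbf a+\beta'(\mathbf p-\alpha\mathbf a),\qquad k_1^2=2\beta'm_\pi\Big[\sqrt s-M_R-m_{A'}-m_\pi-\frac{(\mathbf p-\alpha\mathbf a)^2}{2\mu'}+\frac{i\Gamma_R}2\Big]. \tag{5}$$

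Here $\beta'=M_R/(M_R+m_\pi)$, and $\mu'$ is the reduced mass of $A'$ and the $R\pi$ pair.

In the normalization of the tree, the box amplitude is

$$\mathcal M=8\pi F\,\big(\mathcal B[N]+\lambda\,\mathcal B'[N]\big),\qquad N=(V\mathbf k_A)\otimes\mathbf k_B . \tag{6}$$

The weight of the second ordering is $\lambda=\beta'm_\pi/\mu<0.13$ for (a,d), and $\lambda=0$ for (b,e). The prefactor is $8\pi F=(2\mu)(2\beta m_\pi)g_Ag_B$. By Eq. (1),

$$F=\frac{3\mu}2\sqrt{\frac{\beta\,\Gamma_A\Gamma_B}{\alpha\,w_A^3w^3}}<1.01\times10^{-5}\ \mathrm{MeV}^{-1}. \tag{7}$$

No free parameter is left in the ratio of box to tree. It remains to show that the singularities of $\mathcal B$ cannot compensate for the smallness of $F$.

### C. Bounds on the Box Integral

Joining the two bracketed denominators of Eq. (4) gives $\mathcal B[N]=\int_0^1dx\,I[N]$, where

$$I[N]=\int\frac{d^3l}{(2\pi)^3}\frac{NT}{(l^2-\sigma^2)^2},\qquad \mathbf l=\mathbf q-\mathbf c,$$

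$$\mathbf c=x\mathbf b_1+(1-x)\mathbf b,\qquad \sigma^2=xk_1^2+(1-x)w^2-x(1-x)(\mathbf b-\mathbf b_1)^2+i0 .$$

We take $\sigma$ and $\kappa$ in the first quadrant, and set $\mathbf d=\mathbf a-\mathbf c$ and $S=\sigma+\kappa$.

In coordinate space the double pole becomes $ie^{i\sigma r}/(8\pi\sigma)$, and $T$ becomes $e^{i\kappa r-i\mathbf d\cdot\mathbf r}/(4\pi r)$. A factor $\mathbf l$ acts as $-i\nabla$ on the first function. With $\langle\cdot\rangle$ the average over $\hat{\mathbf r}$ and $Q=S-\mathbf d\cdot\hat{\mathbf r}$, the radial integral gives

$$I[1]=\frac{i}{8\pi\sigma(d^2-S^2)},\qquad I[l_i]=\frac{-i}{8\pi}\Big\langle\frac{\hat r_i}{Q^2}\Big\rangle,\qquad I[l_il_j]=\frac{i}{8\pi}\Big\langle\frac{\delta_{ij}-\hat r_i\hat r_j}{Q}-\frac{\sigma\hat r_i\hat r_j}{Q^2}\Big\rangle . \tag{8}$$

The first formula is the classical one [11].

**Scalar vertices.** Write $G=1/|d^2-S^2|$ and $\sigma_1=\mathrm{Re}\,\sigma$. Since $\sigma$ and $\kappa$ lie in the first quadrant,

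$$|d-\sigma-\kappa|\ge|d-\sigma_1-\kappa|,\qquad |d+\sigma+\kappa|\ge|d-\sigma_1+\kappa| .$$

The product of the right-hand sides is $|(d-\sigma_1)^2-\kappa^2|$, which is $1/|T|$ at a real momentum. Hence $G\le\max_{\mathbf q}|T|\le1/\gamma$, and

$$\boxed{\;|\mathcal B[1]|\le\max_{\mathbf q}|T|\int_0^1\frac{dx}{8\pi|\sigma|}\;} \tag{9}$$

This holds at every point of the Dalitz plot, including the Landau curve of the box.

For real $k_1$ and $|\mathbf b-\mathbf b_1|<k_1+w$, $\sigma$ is real and positive. The integral in Eq. (9) is then the modulus of the triangle obtained by deleting $T$. Thus *the box is at most the peak of the tree times the reduced triangle*. The ratio of the two sides tends to one as $\gamma\to\infty$ with the other parameters fixed, so the constant cannot be improved.

**$S$-wave production.** Put $\zeta=\hat{\mathbf d}\cdot\hat{\mathbf r}$. After azimuthal averaging, each longitudinal or transverse component in Eq. (8) has the form $\frac12\int_{-1}^1d\zeta\,f(\zeta)/Q^n$. For $n=2$, $f$ is $\zeta$, $\zeta^2$ or $(1-\zeta^2)/2$. For $n=1$, it is $1-\zeta^2$ or $(1+\zeta^2)/2$.

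The pole $\zeta=S/d$ lies in the upper half-plane, so the path can be moved to the lower unit semicircle. The map $\xi=(1+\zeta)/(1-\zeta)$ sends this path to the negative imaginary axis, and sends the pole to a point $\xi_0$ with $\mathrm{Im}\,\xi_0>0$. Since $|\xi-\xi_0|^2\ge|\xi|^2+|\xi_0|^2$,

$$\int\frac{|d\zeta|}{|Q|^2}=G\int\frac{2|\xi_0|\,|d\xi|}{|\xi-\xi_0|^2}\le\pi G .$$

For $n=2$ we have $|f|\le1$ on the path, so these components are at most $\pi G/2$. For $n=1$ we have $\int|f|^2|d\zeta|\le2\pi$, and the Cauchy–Schwarz inequality gives $\pi\sqrt{G/2}$.

Now insert $\mathbf k_A=\mathbf k_A(\mathbf c)+\alpha\mathbf l$ and $\mathbf k_B=\mathbf k_B(\mathbf c)+\mathbf l$. In operator norm,

$$8\pi\gamma\,\|\mathcal B[\mathbf k_A\otimes\mathbf k_B]\|_{\rm op}\le U+\frac\pi2\int_0^1dx\,\big(|\mathbf k_A(\mathbf c)|+\alpha|\mathbf k_B(\mathbf c)|+|\sigma|\big)+\pi\sqrt{\frac\gamma2}, \tag{10}$$

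where

$$U=\int_0^1dx\,\frac{|\mathbf k_A(\mathbf c)|\,|\mathbf k_B(\mathbf c)|}{|\sigma|}.$$

For the first ordering, the right side of Eq. (10) is independent of $\sqrt s$. It depends on $R$ only through the last term, which decreases as the resonance becomes narrow.

**$P$-wave production.** From now on $\|\cdot\|$ is the Frobenius norm, whose square is the spin sum. Set $\omega^2=2$ for (b,e) and $\omega^2=3$ for (d). For a real vector $\mathbf v$, Eq. (3) gives

$$|V\mathbf v|\le yv,\qquad \|V\|^2=(\omega^2-1)y^2+(\hat{\mathbf K}\cdot\mathbf y)^2,\qquad \|\nabla_{\mathbf y}(V\mathbf v)\|\le\omega v,\qquad \sum_j\frac{\partial V_{ij}}{\partial y_j}=\omega^2\hat K_i. \tag{11}$$

A second Feynman parameter yields

$$I[N]=\frac1{16\pi}\int_0^1dt\,(1-t)\Big[\frac{N(\mathbf q_t)}{\Delta^{3/2}}+\frac{\nabla^2N(\mathbf q_t)}{2\Delta^{1/2}}\Big],$$

with $\mathbf q_t=\mathbf c+t\mathbf d$ and $\Delta=t(1-t)d^2-(1-t)\sigma^2-t\kappa^2$. The cubic term diverges only logarithmically and is odd, so it vanishes with a symmetric regulator. Taking the imaginary part shows that $|\Delta|\ge t\gamma$.

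Let $u$ bound both $|\mathbf k_A(\mathbf c)|$ and $|\mathbf k_B(\mathbf c)|$. At $\mathbf q_t$ one has $\mathbf y=-(1-t)\mathbf d$, so Eq. (11) implies

$$\|N(\mathbf q_t)-N(\mathbf c)\|\le d\,[tu^2+(1-t)(2tud+t^2d^2)],$$

$$\tfrac12\|\nabla^2N(\mathbf q_t)\|\le\omega(1-t)d+(\omega+\omega^2)(u+td).$$

We treat the constant $N(\mathbf c)$ with the scalar bound. The other terms are beta integrals, and the result is

$$\begin{aligned}8\pi\gamma\,\|I[N]\|\le{}&\frac{d\,|\mathbf k_A(\mathbf c)||\mathbf k_B(\mathbf c)|}{|\sigma|}+\frac d{\sqrt\gamma}\Big(\frac{2u^2}3+\frac{16ud}{15}+\frac{8d^2}{105}\Big)\\&+\sqrt\gamma\,\Big[\frac{8\omega d}{15}+(\omega+\omega^2)\Big(\frac{2u}3+\frac{2d}{15}\Big)\Big].\end{aligned} \tag{12}$$

## III. RESULTS AND DISCUSSION

### A. Yields of the $\psi\to D_s^-D^{*0}K^+$ ($D_s^{*-}D^0K^+$) processes

We consider the window $m\le4000$ MeV, where the enhancement is seen [4]. Quantities in this subsection are in powers of MeV. They follow by substitution into the formulas above, without numerical integration or fitting.

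The largest pair momentum in the window is 221.8 for $D_sD^{*0}$ and 213.1 for $D_s^*D^0$. The subscript "rms" denotes the root mean square over the corresponding ball of $\mathbf p$. Event numbers are proportional to

$$\int d^3p\,K^{2\ell+1}\|\mathcal M\|^2\quad\text{(box)},\qquad \int d^3q\,K^{2\ell+1}\|VT\|^2\quad\text{(tree)},$$

with the same constant. At $\sqrt s=4681$, the kaon momentum is 465.6 at $m=3975.2$, 434.3 at $m=4000$, and 407.9 at $m=4020$.

**The integral $U$.** In the first ordering, $|\mathbf k_A(\mathbf c)|=(\delta+\alpha\beta x)p$ and $|\mathbf k_B(\mathbf c)|=xb$. For (d,e) we have $k>b$, so $\sigma\ge xb$ and $U\le(\delta+\alpha\beta/2)p<121$.

For (a,b), $U$ has an integrable triangle singularity at $m\simeq3977.2$. Put $z=p^2$ and $v=1/x$, and define

$$h=w^2+b^2-k^2=5407-0.127z,\qquad v_0=\frac h{2w^2},\qquad H=\beta^2z-\frac{h^2}{4w^2}.$$

Then

$$U=\beta z\int_1^\infty\frac{\rho(v)\,dv}{|w^2(v-v_0)^2+H|^{1/2}},\qquad \rho=\frac{\delta+\alpha\beta/v}{v^2}\le1,\qquad \int_1^\infty\rho\,dv<0.564 .$$

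For $z\ge4365$ we have $H\ge\beta^2(z-3830)$, so $U\le0.564z/\sqrt{z-3830}<131$.

For $z<4365$, $H$ has a single zero $z_0$, and $|H|\ge\beta^2|z-z_0|$. Let $\eta=\sqrt{|H|}/w$. The denominator is at least $w|(v-v_0)^2-\eta^2|^{1/2}$, so the range $|v-v_0|<\eta$ contributes at most $\pi/w$ to the integral. The remainder is largest when the weight $\rho$ is concentrated next to this range. It is therefore at most

$$\frac2w\,\mathrm{arccosh}\Big(1+\frac{0.282}\eta\Big)\le\frac2w\Big(\ln2+\sqrt{\frac{0.282}\eta}\Big).$$

It follows that $U\le97\,(4.53+7.2|z-z_0|^{-1/4})$. The root mean square of this expression, taken uniformly over $0<z<4365$, is below 585. On this interval the normalized measure of the ball is at most 0.04 times the uniform probability measure. Hence

$$U_{\rm rms}\le(131^2+0.04\times585^2)^{1/2}<180 . \tag{13}$$

**The second ordering.** Equation (5) gives

$$|\mathbf b_1-\mathbf b|=|(1-\alpha\beta')\mathbf a+(\beta'-\beta)\mathbf p|\le33$$

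for $\sqrt s\le4698$. Therefore $|\mathbf k_B(\mathbf c)|\le33x$ and $|\mathbf k_A(\mathbf c)|\le29+31x$. Since $|\sigma|^2\ge\mathrm{Im}\,\sigma^2\ge2160x$, this ordering has $U<30$.

**Diagram (a).** In the first ordering, $\int dx\,(|\mathbf k_A|+\alpha|\mathbf k_B|)=p<222$. In the second, this integral is below 61.

In both orderings $\int|\sigma|\,dx\le(\int|\sigma^2|\,dx)^{1/2}<130$. For the first, $\sigma^2$ is positive when $z\ge4365$ and integrates to $(k^2+w^2)/2-b^2/6<130^2$. For smaller $z$, adding the moduli of its terms gives less than $60^2$. For the second, Eq. (5) gives $|k_1|\le177$ throughout $4628\le\sqrt s\le4698$, which suffices.

The right side of Eq. (10) thus has rms values below $180+553+311=1044$ and $30+301+311=642$. Since $1044+0.13\times642<1130$, Eqs. (6) and (7) give

$$\|\mathcal M^{(a)}\|_{\rm rms}<0.0115\,\frac{\|V\|}\gamma . \tag{14}$$

Here $\|V\|/\gamma$ is the tree amplitude on top of the $D_{s2}^*$ resonance. Equation (14) holds at all five BESIII energies. These include 4.698 GeV, where Ref. [7] finds the sharpest peak.

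To obtain a yield at $\sqrt s=4681$, we bound the tree from below using only the interval $3990<m<4020$. There $a\le237$, $|k-a|\le77$ and $k+a\ge397$, while $\kappa^2=-694+19545\,i$. The angular integral gives

$$\int d^3q\,\gamma^2|T|^2=\int dk^2\,\frac{\pi\gamma}{2a}\Big[\arctan\frac{Y-\mathrm{Re}\,\kappa^2}\gamma\Big]_{Y=(k-a)^2}^{Y=(k+a)^2}>8.6\times10^6,$$

because the bracket exceeds 1.12 and $k^2$ spans $5.93\times10^4$. The volume of the window is below $4.6\times10^7$, and the ratio of the $K^5$ weights is at most $1.942$. Therefore

$$\boxed{\;n^{(a)}_{\rm box}<1.4\times10^{-3}\,n^{(a)}_{\rm tree}\;} \tag{15}$$

where $n_{\rm box}$ counts events in the window and $n^{(a)}_{\rm tree}$ is the total tree yield.

**Diagrams (b), (d) and (e).** At $\sqrt s=4681$ the first ordering has $u\le29+194x$ and $d\le442-207x$. The second has $u\le61$ and $d\le442$. We integrate Eq. (12) over $x$, replacing the overall factor $d$ in its first two terms by 442. This gives $\|\mathcal M\|_{\rm rms}\le F\Phi/\gamma$, with $\Phi$ listed in Table II.

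For the parent tree in the window, Eq. (11) shows that the mean of $\|V\|^2$ is at least

$$W=\tfrac35\big(\omega^2-\tfrac23\big)k_{\max}^2+\omega^2a_{\min}^2 .$$

On shell, $y\le k+a\le442$. Hence $\gamma^2|T|^2\ge1/D$, where $D$ is the maximum of $|y^2-\kappa^2|^2/\gamma^2$ over $0\le y\le442$. The weight $K^3$ varies by less than a factor 1.24. Counting both box and tree in the window, we obtain

$$\frac{n_{\rm box}}{n_{\rm tree}}\le1.24\,\Big(\frac{p_{\max}}{k_{\max}}\Big)^3\frac{D\,(F\Phi)^2}W . \tag{16}$$

**Table II.** Terms in Eq. (16), each rounded so as to weaken the bound.

| | $\Phi/10^5$ | $W/10^5$ | $D$ | $(p_{\max}/k_{\max})^3$ | Bound on $n_{\rm box}/n_{\rm tree}$ |
|---|---|---|---|---|---|
| (b) | 4.6 | 1.19 | 1.36 | 1.13 | $3.5\times10^{-4}$ |
| (d) | 5.5 | 2.12 | 1.45 | 0.89 | $2.4\times10^{-4}$ |
| (e) | 3.9 | 1.32 | 3.04 | 0.89 | $4.0\times10^{-4}$ |

**Comparison with the data.** BESIII determined two of the tree yields from control samples [4]. Over the whole spectrum at 4.681 GeV, they are $19.1\pm7.6$ events for (a) and $15.0\pm13.3$ for (e). We take the $2\sigma$ upper values, 35 and 42. For each of (b) and (d) we allow 300 tree events inside the window, more than three times the entire reported signal. We treat the efficiency as uniform and equal in the two channels.

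The boxes (a), (b), (d) and (e) then give at most 0.049, 0.105, 0.072 and 0.017 events. With fully constructive interference within each final state,

$$n_{\rm box}\le(\sqrt{0.049}+\sqrt{0.105})^2+(\sqrt{0.072}+\sqrt{0.017})^2<0.46 . \tag{17}$$

### B. Discussion of box diagrams

A small amplitude could still matter through interference with a large one. Let $\mathcal M_0$ be an arbitrary background amplitude, and write the expected content of bin $i$ as

$$\nu_i=\nu_i^{\rm inc}+\int\varepsilon_i\,\|\mathcal M_0+\mathcal M\|^2 .$$

Here $\nu_i^{\rm inc}$ is the incoherent background, and $\varepsilon_i\ge0$ includes phase space, efficiency and resolution. Let $\nu_i^0$ be the same quantity with $\mathcal M$ switched off in the window. The triangle inequality gives $(\sqrt{\nu_i}-\sqrt{\nu_i^0})^2\le\int_{\rm window}\varepsilon_i\|\mathcal M\|^2$. Summing over bins,

$$4\sum_i\Big(\sqrt{\nu_i}-\sqrt{\nu_i^0}\Big)^2\le4n_{\rm box}<1.9 . \tag{18}$$

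The left side is the variance-stabilized $\chi^2$ between the two spectra. For any background, phase and binning, the expected effect of the four boxes in the window is therefore below $1.4\sigma$. For diagram (a) alone it is below $0.5\sigma$.

An effect of $5.3\sigma$ would need $n_{\rm box}\ge7$, and hence $\Gamma_\pi>150$ eV. This corresponds to a total $D_s^*$ width of about 2.6 keV, twenty times the BESIII value and forty times the lattice value.

Equations (9), (10) and (12) are exact inequalities for the integral (4). The event numbers rely in addition on the inputs stated above and on the leading-order amplitudes. We expect the largest correction from evaluating the kaon vertex in the $\psi$ frame. It is of the order of the ratio of the $R$ and kaon velocities, at most about 30% in amplitude. This figure is a power-counting estimate and not a proven bound. For comparison, diagram (a) would have to exceed its bound by a factor of about 40 in amplitude to supply 85 events.

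We have not bounded diagrams (c) and (f), which contain the broad $K_0^*(700)$. Reference [7] finds no sharp structure in them and does not attribute the peak to them. Our bounds also leave room for the triangle mechanisms of Refs. [5,6]. The rescattering there is strong and conserves isospin, so it does not carry the small factor (7).

## IV. SUMMARY

We have proved that each time ordering of a nonrelativistic box is controlled by the peak of its parent tree. The inequality is sharp for scalar vertices and extends to $S$- and $P$-wave production with $P$-wave pion vertices. It allows a proposed box singularity to be tested with partial widths and tree yields, before any fit is made.

For $e^+e^-\to K^+(D_s^-D^{*0}+D_s^{*-}D^0)$ at 4.681 GeV, the $D_{s2}^*(2573)$ box contributes fewer than 0.05 events below 4.00 GeV at leading order. The four $\pi^0$-exchange boxes together contribute fewer than 0.5. They cannot produce the $Z_{cs}(3985)$ signal, either directly or through interference.
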